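\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{\bf Square-integrable forms and K\"ahler differentials on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\footnotesize\noindent\hfil Math. Sub. Class.: 14B05, 14F10, 32S05}

\section{Introduction}

We show that holomorphic forms on a resolution detect singular points. Let $(X,0)\subset\C^N$ be a reduced complex analytic germ of pure dimension $n$, and let $\pi:Y\to X$ be a resolution. A form on $X_\reg$ is called a {\it K\"ahler differential} if it is the restriction of a holomorphic form defined near $0$ in $\C^N$. Such a form is bounded in the induced metric and extends holomorphically to $Y$. There are two natural converse questions:
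\begin{itemize}
\item If every holomorphic $n$-form on $Y$ is bounded on $X_\reg$, must the branches of $X$ be smooth?
\item Does every singular normal surface carry a holomorphic $1$-form on $Y$ which is not a K\"ahler differential?
\end{itemize}
Both concern the numbers
$$g^{(p)}=\dim_\C\,(\pi_*\Omega^p_Y)_0\big/\{\text{K\"ahler differentials}\}.$$
S.~S.-T.~Yau studied these numbers for isolated singularities \cite{Y1}, \cite{Y2}, and obtained positivity results in the presence of a $\C^*$-action. We answer both questions affirmatively. In particular, $g^{(1)}$ and $g^{(2)}$ are positive for every singular normal surface germ.

An $n$-form extends to $Y$ exactly when it is square-integrable, so the first answer can be stated without a resolution. Let $e$ be the multiplicity of $X$ at $0$, and $b$ the number of its branches.

\begin{tm}\label{A} The following conditions are equivalent:
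\begin{itemize}
\item every square-integrable holomorphic $n$-form on $X_\reg$ is bounded near $0$;
\item every branch of $X$ at $0$ is smooth.
\end{itemize}
More precisely, the bounded forms have codimension at least $e-b$ among the square-integrable ones. Hence $g^{(n)}\geq e-b$.
\end{tm}

The singularity need not be isolated, normal or Cohen--Macaulay. When the normalization is singular, we also obtain a rate of growth. Let $B_r$ be the ball of radius $r$ centred at $0$.

\begin{tm}\label{B} Suppose that the normalization of $X$ has a singular point over $0$. Then there are a square-integrable holomorphic $n$-form $\omega$ and a constant $c>0$ such that, for all small $r$,
$$\int_{X_\reg\cap B_r}|\omega|^2\,d{\rm vol}\;\geq\; c\,r^{2n-2}.$$
\end{tm}

For a bounded form this integral is $O(r^{2n})$. Both the exponent $2n-2$ and the bound $e-b$ are optimal, see \S\ref{examples}.

\begin{tm}\label{C} Let $(X,0)$ be a singular normal surface germ. Then the K\"ahler differentials have codimension at least $(e-1)/2$ among the germs of holomorphic $1$-forms on $X\setminus\{0\}$. Moreover, $g^{(1)}\geq1$.
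\end{tm}

Thus a normal surface is smooth if and only if $\Omega^1_X\to(\Omega^1_X)^{**}$ is onto. For complete intersections this is a case of Lipman's theorem \cite{Li}, which says that $\Omega^1_X$ is reflexive exactly when $X$ is smooth in codimension two. Theorem \ref{C} removes the hypothesis on the equations in dimension two. The corresponding surjectivity criterion fails in higher dimension: Example \ref{family} is a normal variety, singular in codimension two, for which $\Omega^1_X\to(\Omega^1_X)^{**}$ is onto.

The proofs use a general projection $X\to\C^n$. The square-integrable forms are a module of rank $e$ over the functions on $\C^n$, so they need at least $e$ generators. We show that bounded forms can supply only $b$ of them. For $1$-forms on a surface, the same computation makes a large space of K\"ahler differentials isotropic for a nondegenerate residue pairing.

Let us indicate the closest earlier work. The map from K\"ahler differentials to the dualizing module, and its relation to smoothness, was studied by means of traces by Kunz and Waldi \cite{KW} and by Kersken and Storch \cite{KS}. Theorem \ref{A} compares two modules lying between the image of that map and its target. Bounded forms were studied by Barlet \cite{Ba}. For rational singularities, the threshold behind Theorem \ref{B} was investigated by Shibata \cite{Sh}; here no assumption on the singularities is made. Our main tool is the Koszul complex from the geometric proof of Skoda's theorem (\cite{LT}, \cite[\S9.6]{La}), taken just below the range in which that theorem holds.

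We do not decide whether $g^{(n-1)}>0$ for every isolated singularity of dimension $n\geq3$.

\tableofcontents

\section{Forms and resolution}

Let $(R,\m)$ be the local ring of $X$ at $0$. We take $N$ to be its embedding dimension. Let $X_1,\dots,X_b$ be the branches, with multiplicities $e_1,\dots,e_b$. Representatives of germs are shrunk whenever necessary.

Choose a projective resolution $\pi:Y\to X$ such that
$$\m\OO_Y=\OO_Y(-F),\qquad F=\sum f_iE_i,$$
and $E=\sum E_i$ has simple normal crossings. The divisor $E=\pi^{-1}(0)$ is projective. By Zariski's main theorem it has $b$ connected components. For a rational number $t$ put
$$\omega_t=\omega_Y(-\lfloor tF\rfloor),\qquad \K_t=(\pi_*\omega_t)_0,\qquad \K=\K_0 .$$
The modules $\K_t$ decrease with $t$, and $\m\K_t\subset\K_{t+1}$.

The sheaf $\OO_Y(-F)$ is generated by the coordinates $z_1,\dots,z_N$, so $-F$ is $\pi$-nef. The relative Kawamata--Viehweg theorem (\cite[\S9.1]{La}; see \cite{Na} for complex spaces) gives
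\begin{equation}\label{van}
R^j\pi_*\omega_t=0\qquad\text{for } j>0,\ t\geq0 .
\end{equation}
For $t=0$ this is the Grauert--Riemenschneider theorem.

The next lemma is standard, compare \cite{Gr}.

\begin{lem}\label{L2} Let $t\geq0$. A germ of a holomorphic $n$-form $\omega$ on $X_\reg$ belongs to $\K_t$ if and only if $|z|^{-2t}|\omega|^2$ is integrable near $0$.
\end{lem}

\begin{proof} The measure $|\omega|^2d{\rm vol}$ is a constant multiple of $\omega\wedge\overline\omega$, so the integral can be computed on $Y$. Square-integrable holomorphic functions extend across proper analytic subsets. We may therefore assume that $\omega$ is holomorphic on $Y$. In coordinates adapted to $E$, the function $|z|$ is comparable to $\prod|y_i|^{f_i}$. Hence the integral converges if and only if ${\rm ord}_{E_i}\omega+1>tf_i$ for every $i$. This means that ${\rm ord}_{E_i}\omega\geq\lfloor tf_i\rfloor$.
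\end{proof}

Let $\B$ be the module of germs of bounded holomorphic $n$-forms on $X_\reg$. Fix a rational number $\epsilon>0$ such that $\epsilon f_i<1$ for all $i$.

\begin{lem}\label{bdd} We have $\B\subset\K_{n-\epsilon}$.
\end{lem}

\begin{proof} By Lelong's estimate, the volume of $X_\reg\cap B_r$ is $O(r^{2n})$. Summing over dyadic shells shows that $|z|^{-2n+2\epsilon}$ is integrable. Apply Lemma \ref{L2}.
\end{proof}

\section{Traces}\label{traces}

Regarded as sections of $\OO_Y(-F)$, the coordinates define a map $E\to\mathbb P^{N-1}$. Since $\dim E=n-1$, after a general linear change of coordinates the following hold:
\begin{itemize}
\item the sections $z_1,\dots,z_n$ have no common zero on $E$;
\item the sections $z_1,\dots,z_{n-1}$ have finitely many common zeros on $E$.
\end{itemize}
By the first condition, $z_1,\dots,z_n$ generate $\OO_Y(-F)$. Thus $|z|\leq C|(z_1,\dots,z_n)|$ on $X$. It follows that the projection
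$$\rho=(z_1,\dots,z_n):X\to\C^n$$
is finite and has degree $e_i$ on $X_i$. Put
$$S=\C\{z_1,\dots,z_n\},\qquad \q=(z_1,\dots,z_n)\subset S,\qquad dz=dz_1\wedge\dots\wedge dz_n.$$
Then $\K$ is a finitely generated $S$-module of rank $e$.

For a holomorphic $n$-form $\omega$ on $X_\reg$, let $\tr(\omega)$ be the sum of the values of $\omega/dz$ over the sheets of $\rho$. Let $\tr_i(\omega)$ be the sum over the sheets lying in $X_i$. These functions are holomorphic outside the discriminant. If $\omega\in\K$, they are square-integrable and hence extend. We obtain $S$-linear maps
$$\tr_i:\K\to S.$$

When $X$ is normal, let $\omega_X$ be the module of germs of all holomorphic $n$-forms on $X_\reg$. We use the classical duality for a finite map (see \cite{KW}): the trace maps $\omega_X$ to $S$ and induces an isomorphism
\begin{equation}\label{dual}
\omega_X\simeq\Hom_S(R,S),\qquad \omega\mapsto\big(f\mapsto\tr(f\omega)\big).
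\end{equation}

\section{The Koszul complex}

\begin{pr}\label{skoda} Suppose that $n\geq2$. Then
$$\K_n=\q\K_{n-1}\qquad\text{and}\qquad \dim_\C\K_{n-\epsilon}/\q\K_{n-1-\epsilon}=b .$$
\end{pr}

\begin{proof} The Koszul complex of the generating sections $z_1,\dots,z_n$ of $\OO_Y(-F)$ is exact. Since $\omega_t(jF)=\omega_{t-j}$, tensoring it with $\omega_t$ gives an exact sequence
$$0\to\omega_{t-n}\to\omega_{t-n+1}^{\oplus n}\to\dots\to\omega_{t-1}^{\oplus n}\to\omega_t\to0 .$$
Suppose $t\geq n-1$. By (\ref{van}), all the terms except possibly $\omega_{t-n}$ are $\pi_*$-acyclic. They form an acyclic resolution of $\omega_{t-n}$, in degrees $0,\dots,n-1$. Therefore
$$\K_t/\q\K_{t-1}\simeq(R^{n-1}\pi_*\omega_{t-n})_0 .$$
For $t=n$ the right side is zero by (\ref{van}).

For $t=n-\epsilon$ we have $\omega_{t-n}=\omega_Y(E)$. Consider the residue sequence
$$0\to\omega_Y\to\omega_Y(E)\to\omega_E\to0 .$$
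By (\ref{van}) and Serre duality on $E$,
$$(R^{n-1}\pi_*\omega_Y(E))_0\simeq H^{n-1}(E,\omega_E)\simeq H^0(E,\OO_E)^* .$$
The last space has dimension $b$, because $E$ is reduced and has $b$ connected components.
\end{proof}

Together with Lemma \ref{bdd}, the first equality gives, for $n\geq2$,
\begin{equation}\label{mB}
\m\B\subset\K_{n+1-\epsilon}\subset\K_n\subset\q\K .
\end{equation}

\section{Bounded forms}

\begin{tm}\label{count} The image of $\B$ in $\K/\q\K$ has dimension $b$. Consequently
$$\dim_\C\K/(\B+\q\K)\geq e-b,$$
with equality if and only if $\K$ is a Cohen--Macaulay module.
\end{tm}

\begin{proof} Let $\sigma_i$ be the form equal to $dz$ on $X_i$ and to zero on the other branches. It is bounded, and $\tr_j(\sigma_i)=e_i\delta_{ij}$. The functionals $\omega\mapsto\tr_j(\omega)(0)$ vanish on $\q\K$. Hence $\sigma_1,\dots,\sigma_b$ are linearly independent in $\K/\q\K$.

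Suppose $n\geq2$. By Lemma \ref{bdd}, the image of $\B$ is contained in the image of $\K_{n-\epsilon}$. The latter is a quotient of $\K_{n-\epsilon}/\q\K_{n-1-\epsilon}$, so by Proposition \ref{skoda} it has dimension at most $b$.

Suppose $n=1$, and let $\tau$ be a parameter on the normalization of $X_i$. On this branch, the modules $\K$, $\B$ and $\q\K$ are generated over $\C\{\tau\}$ by $d\tau$, $\tau^{e_i-1}d\tau$ and $\tau^{e_i}d\tau$ respectively. So the image again has dimension $b$.

Finally, $\K$ has rank $e$ over $S$. Thus $\dim\K/\q\K\geq e$, with equality exactly when $\K$ is free over $S$. This is the Cohen--Macaulay condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}] The inequality follows from Lemma \ref{L2} and Theorem \ref{count}. If $\B=\K$, then $e=b$. In that case each $\rho|_{X_i}$ is a finite map of degree one onto a smooth germ, and so is an isomorphism. Conversely, on a smooth branch every square-integrable holomorphic $n$-form extends holomorphically, and is therefore bounded near $0$.
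\end{proof}

\begin{re} Let $X$ be a hypersurface $\{s=0\}$. The residue of $\frac hs\,dz_0\wedge\dots\wedge dz_n$ has norm proportional to $|h|/|{\rm grad}\,s|$. It is square-integrable exactly when $h$ lies in the adjoint ideal \cite[Theorem 1.1 and \S2]{We}. So Theorem \ref{A} says that, in $R$, the adjoint ideal is integral over the Jacobian ideal only when all the branches are smooth.
\end{re}

\section{Rate of growth}

\begin{tm}\label{gap} Suppose that $X$ is normal, $n\geq2$ and $\K_{n-1}=\K$. Then $X$ is smooth at $0$.
\end{tm}

\begin{proof} Let $C\subset Y$ be the common zero scheme of the sections $z_1,\dots,z_{n-1}$ of $\OO_Y(-F)$. It meets the divisor $E$ in finitely many points, so near $E$ it is a local complete intersection curve. We have the Koszul resolution
$$0\to\omega_0\to\omega_1^{\oplus(n-1)}\to\dots\to\omega_{n-1}\to\omega_{n-1}|_C\to0 .$$
By (\ref{van}) it stays exact after applying $\pi_*$. The hypothesis gives $\K_j=\K$ for $0\leq j\leq n-1$. Thus the Koszul complex of $z_1,\dots,z_{n-1}$ on $\K$ is a resolution of $(\pi_*(\omega_{n-1}|_C))_0$.

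The function $z_n$ vanishes on $C$ only at the points of $C\cap E$. Since $C$ has no embedded points, $z_n$ is not a zero divisor on this last module. Hence $z_1,\dots,z_n$ is a regular sequence on $\K$, and $\K$ is free over $S$.

The inclusion $\K\subset\omega_X$ is an equality outside a set of codimension two. As $\K$ is free and $\omega_X$ is torsion-free, we get $\K=\omega_X$. By normality, $R$ is a reflexive $S$-module. Its dual is free by (\ref{dual}), so $R$ is free as well. Therefore
$$\K/\q\K\simeq\Hom_\C(R/\q R,\C),$$
and this is a faithful $R/\q R$-module. On the other hand, Proposition \ref{skoda} gives
$$\m\K=\m\K_{n-1}\subset\K_n\subset\q\K .$$
Hence $\m=\q R$ has $n$ generators, and $R$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] The measure $|\omega|^2d{\rm vol}$ does not depend on the metric. A ball of radius $r$ in the normalization maps into a ball of radius $Cr$ in $X$. We may therefore replace $X$ by a singular germ of its normalization, and take $\omega=0$ on the other branches.

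By Theorem \ref{gap} there is a form $\omega\in\K\setminus\K_{n-1}$. For some $i$, its order $a$ along $E_i$ satisfies $a+1\leq(n-1)f_i$. Near a general point of $E_i=\{y=0\}$, the function $|z|$ is comparable to $|y|^{f_i}$, and the coefficient of $\omega$ is comparable to $|y|^a$. This neighbourhood contributes at least $c\,r^{2(a+1)/f_i}\geq c\,r^{2n-2}$ to the integral.
\end{proof}

\section{One-forms on surfaces}

In this section and the next, $(X,0)$ is a normal surface germ. Let $M$ be the module of germs of holomorphic $1$-forms on $X\setminus\{0\}$; it is the double dual of $\Omega^1_{X,0}$. Let $D\subset M$ be the submodule of K\"ahler differentials, generated by $dz_1,\dots,dz_N$. The quotient $M/D$ has finite length.

\begin{tm}\label{cot} We have
$$\dim_\C M/D\;\geq\; e-\frac N2\;\geq\;\frac{e-1}2 .$$
\end{tm}

\begin{proof} The modules $R$ and $M$ have depth two. They are therefore free over $S$, of ranks $e$ and $2e$. The wedge product gives a map $M\to\Hom_R(M,\omega_X)$. It is an isomorphism, since both sides are reflexive and it is an isomorphism off the origin. By (\ref{dual}),
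$$\langle\eta,\eta'\rangle=\tr(\eta\wedge\eta')$$
is a perfect $S$-bilinear pairing on $M$. Evaluating at $0$, we obtain a nondegenerate skew-symmetric form on
$$V=M/\q M,\qquad \dim_\C V=2e .$$

Let $W\subset V$ be the image of $D$. If $\eta,\eta'\in D$, then $\eta\wedge\eta'$ is bounded. By (\ref{mB}), for $f\in\m$ we have $f\eta\wedge\eta'\in\q\K$, and so $\langle f\eta,\eta'\rangle(0)=0$. This shows that
$$\m W\subset W^\perp .$$
The $R$-module $W$ is generated by $N$ elements, so $\dim\m W\geq\dim W-N$. Hence
$$\dim W-N\leq 2e-\dim W .$$
It follows that $\dim M/D\geq\dim V/W\geq e-N/2$.

The second inequality is Abhyankar's bound $N\leq e+1$. It holds because $N-2\leq\dim\m/\q R=e-1$.
\end{proof}

\section{Residues along exceptional curves}

It remains to find an element of $M\setminus D$ that has no poles on $Y$. We choose $\pi$ to be an isomorphism over $X\setminus\{0\}$. The second half of the following proof is well known, see \cite{Wa}.

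\begin{pr}\label{socle} If $\eta\in M$ and $\m\eta\subset D$, then $\eta$ extends holomorphically to $Y$.
\end{pr}

\begin{proof} Locally on $Y$ we can write $z_j=u_j\prod y_i^{f_i}$ with $u_j$ holomorphic. Then
$$dz_j=\prod y_i^{f_i}\cdot\Big(du_j+u_j\sum f_i\frac{dy_i}{y_i}\Big).$$
Thus the elements of $D$ are sections of $\Omega^1_Y(\log E)(-F)$. Since $\m$ generates $\OO_Y(-F)$, the hypothesis implies that $\eta$ is a section of $\Omega^1_Y(\log E)$.

Consider the residue sequence
$$0\to\Omega^1_Y\to\Omega^1_Y(\log E)\to\bigoplus_i\OO_{E_i}\to0 .$$
The residue of $\eta$ along the compact curve $E_i$ is a constant $r_i$. The connecting homomorphism sends $(r_i)$ to a nonzero multiple of $\sum r_i\,c_1(E_i)\in H^1(Y,\Omega^1_Y)$, so this sum is zero. Restricting it to $E_j$ and taking the degree gives
$$\sum_i r_i\,(E_i\cdot E_j)=0\qquad\text{for all } j .$$
The intersection matrix is negative definite \cite{M1}. Hence all the $r_i$ vanish, and $\eta$ is holomorphic.
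\end{proof}

\begin{proof}[Proof of Theorem \ref{C}] The first assertion is Theorem \ref{cot}. Since $X$ is singular, $e\geq2$, and so $M/D$ is a nonzero module of finite length. It contains a nonzero element annihilated by $\m$. By Proposition \ref{socle}, a representative of this element is holomorphic on $Y$. Thus $g^{(1)}\geq1$.
\end{proof}

\section{Cones}\label{examples}

\begin{ex} Let $X=\{z_0^2+\dots+z_n^2=0\}$ with $n\geq2$. The module $\K$ is generated by $\omega=dz_1\wedge\dots\wedge dz_n/z_0$, whose norm is a constant multiple of $1/|z|$. So for every square-integrable form, the integral in Theorem \ref{B} is $O(r^{2n-2})$. The exponent cannot be lowered.
\end{ex}

\begin{ex} Let $X=\C^2/\mu_e$ be the cone over the rational normal curve of degree $e\geq2$. The homogeneous elements of $\K$ are the forms $h(u,v)\,du\wedge dv$ with $\deg h\equiv-2 \pmod e$. We have
$$d(u^av^{e-a})\wedge d(u^cv^{e-c})=e(a-c)\,u^{a+c-1}v^{2e-a-c-1}\,du\wedge dv .$$
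So a nonzero form of this kind is a K\"ahler differential exactly when $\deg h\geq2e-2$. Hence $g^{(2)}=e-1$, and the bound of Theorem \ref{A} is attained for every multiplicity.
\end{ex}

The last example shows that Theorem \ref{C} does not extend to singularities of codimension two in higher dimension. It uses a family of cones with maximal variation of moduli, in the spirit of Mumford's construction of nonsmoothable cones \cite{M2}.

\begin{ex}\label{family} For a general curve $C$ of genus at least $12$, the Wahl map
$$\Lambda^2H^0(C,K_C)\to H^0(C,K_C^3),\qquad f\wedge g\mapsto f\,dg-g\,df,$$
is onto \cite{CHM}. Take a family $p:\mathcal C\to T$ of nonhyperelliptic curves with this property over a smooth affine variety, with bijective Kodaira--Spencer map at every point. Put
$$L=\omega_{\mathcal C/T},\qquad R_k=H^0(\mathcal C,L^k),\qquad X={\rm Spec}\bigoplus_{k\geq0}R_k .$$
The variety $X$ is normal. Its singular locus is the section of vertices, which has codimension two. We claim that every regular $1$-form $\eta$ on $X_\reg$ is a K\"ahler differential.

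We may assume that $\eta$ is homogeneous of weight $k$. Its contraction with the Euler field is an element $h\in R_k$. If $k\neq0$, we subtract $dh/k$ and so reduce to $h=0$. If $k=0$, then $h$ is a function on $T$, and it vanishes. Indeed, on a fibre where $h\ne0$ the form $\eta/h$ would be a holomorphic connection on a line bundle of nonzero degree.

Thus $\eta$ is a section of the middle term of the sequence
$$0\to p^*\Omega^1_T\otimes L^k\to\Omega^1_{\mathcal C}\otimes L^k\to L^{k+1}\to0 .$$
Sections of the left term are K\"ahler differentials. Let $\sigma\in R_{k+1}$ be the image of $\eta$.

Suppose $k\geq2$. The K\"ahler differentials $a(f\,dg-g\,df)$, with $f,g\in R_1$ and $a\in R_{k-2}$, are sections of the middle term. By the surjectivity of the Wahl map and Max Noether's theorem, their images span $R_{k-2}R_3=R_{k+1}$. Subtracting a combination of them, we reduce to $\sigma=0$.

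Suppose $k\leq1$. Since $\sigma$ lifts, on each fibre $C$ its cup product with every Kodaira--Spencer class vanishes. So the map $\sigma:H^1(C,K_C^{-1})\to H^1(C,K_C^k)$ is zero. Its Serre dual is the multiplication map
$$\sigma:H^0(C,K_C^{1-k})\to H^0(C,K_C^2),$$
whose source is nonzero. Hence $\sigma=0$, and the claim follows.
\end{ex}

\end{document}
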